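\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Codimension asymptotics of affine $G$-graded algebras]
{A Direct Proof of the Codimension Asymptotics of Affine $G$-Graded Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{graded algebras, polynomial identities, codimension, alternating
polynomials, traces.}

\begin{abstract}
We prove that the graded codimensions of a non-nilpotent affine PI algebra $W$
in characteristic zero, graded by a finite group $G$, satisfy
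$c_n^G(W)\sim\alpha n^{\beta}l^{n}$ with $\alpha>0$,
$\beta\in\frac12\mathbb Z$ and $l$ a positive integer. This contains both of
Shpigelman's theorems on these sequences, and removes the unit from the
hypotheses of the second. The proof takes place in the relatively free algebra
and uses neither representability nor the Specht property.
\end{abstract}

\maketitle

\section*{Introduction}

In what follows $F$ is a field of characteristic zero, $G$ is a finite group
with neutral element $e$, and $W$ is a $G$-graded affine associative
$F$-algebra with an ordinary polynomial identity. We write $Id^G(W)$ for the
ideal of graded identities of $W$ in the free algebra on the letters $x_{i,g}$
($i\geq1$, $g\in G$). Let $P_n^G$ be the span of the monomials
$x_{\pi(1),g_1}\cdots x_{\pi(n),g_n}$ with $\pi\in S_n$ and $g_i\in G$. The
$n$-th graded codimension $c_n^G(W)$ is the dimension of
$C_n^G(W)=P_n^G/(P_n^G\cap Id^G(W))$. Extending scalars does not change it, so
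we take $F$ algebraically closed. If $W$ is nilpotent the sequence is
eventually zero, which is the trivial case $l=0$ of the statements below. We
therefore assume that $W$ is not nilpotent; then $c_n^G(W)\geq1$ for all $n$.

By work of Aljadeff, Giambruno and La Mattina \cite{AGL,GL,AG}, the sequence
$\sqrt[n]{c_n^G(W)}$ converges to an integer $\exp^G(W)$. Shpigelman \cite{Shp}
sharpened this as follows.

\begin{thmA}
For suitable $\alpha_1,\alpha_2>0$, $\beta\in\frac12\mathbb Z$ and a positive
integer $l$, we have
\[
\alpha_1n^{\beta}l^n\leq c_n^G(W)\leq\alpha_2n^{\beta}l^n\qquad(n\geq1).
\]
\end{thmA}

For algebras with a unit, a second argument in \cite{Shp} gives an asymptotic
equality. We prove that equality directly, with or without a unit, and
Theorem A follows from it.

\begin{thmB}
For suitable $\alpha>0$, $\beta\in\frac12\mathbb Z$ and a positive integer $l$,
we have
\[
c_n^G(W)\sim\alpha n^{\beta}l^n .
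\]
\end{thmB}

The ungraded forms of Shpigelman's theorems are due to Berele and Regev
\cite{BR} (see \cite{Be} for non-affine algebras), with a monotonicity
hypothesis later removed by Giambruno and Zaicev \cite{GZ}. To our knowledge
Theorem B without a unit is new even for trivial $G$.

The earlier proofs rest on Kemer's theory. The one in \cite{Shp} uses graded
representability, the Specht property and basic algebras \cite{AB1}, the
rationality argument of \cite{AB2}, Gordienko's results on cocharacters
\cite{Go}, and the theorem of \cite{BR} on nice rational functions. These give
asymptotics along residue classes, and two further arguments compare the
classes. We use none of these results, nor the existence of the exponent. From
PI theory we take only Shirshov's height theorem and the fact that $W$ has a
Capelli identity.

The idea is to adjoin a fixed number of alternating sets of variables.
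Asymptotically this only shifts and rescales the codimensions. On the other
hand, substitutions in the new variables behave like traces, and after an
explicit filtration they give a finite module over an affine commutative
algebra. The highest weights of such a module fill finitely many cones, and
each cone contributes a Gaussian integral.

The trace operators, their commutativity on doubly alternating polynomials and
their Cayley--Hamilton relation come from Razmyslov \cite{Ra} and Zubrilin
\cite{Zu}; see \cite[Section 2]{KR}. In Zubrilin's argument the size of the
alternating sets is dictated by the Capelli identity. Our filtration lets us use
sets of size $l$, which is the first entry of the Kemer index. The use of the
discriminant of the trace form is also Razmyslov's idea. The work closest to
ours is Procesi's \cite{Pr2}. He filters the ungraded relatively free algebra by
finite modules over trace rings, by means of Kemer's theory, and then passes to
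highest weight vectors as we do. Our final summation is in the manner of
\cite{Re,BR}.

Section \ref{sec:prelim} fixes notation and states the classical facts we
need. In Section \ref{sec:affine} we construct the module, and in Section
\ref{sec:asym} we deduce Theorems B and A.

\section{Preliminaries}\label{sec:prelim}

By a \emph{variable} $x$ we mean a family of letters $(x_g)_{g\in G}$, which we
identify with the sum $\sum_gx_g$. If $u$ is a polynomial without constant term,
the \emph{substitution} $x\mapsto u$ replaces each $x_g$ by the homogeneous
component $u_g$. The \emph{derivation} $x\mapsto u$ sends $x_g$ to $u_g$ and all
other letters to zero. Both preserve $Id^G(W)$. A polynomial is \emph{linear} in
$x$ if each of its monomials contains exactly one letter of $x$. It is
\emph{alternating} in a set of variables if it is linear in each of them and
changes sign when two are exchanged.

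Thus $P_n^G$ is the space of multilinear polynomials in $x_1,\dots,x_n$, and
$S_n$ permutes these variables. Let $D_\lambda$ be the irreducible $S_n$-module
attached to $\lambda\vdash n$ and $d_\lambda$ its dimension. We write
\[
C_n^G(W)=\bigoplus_{\lambda\vdash n}m_\lambda D_\lambda,\qquad
c_n^G(W)=\sum_{\lambda\vdash n}m_\lambda d_\lambda .
\]
The set of partitions with at most $k$ rows is denoted by $\Lambda^k$. We freely
use Schur--Weyl duality, Pieri's rule and highest weights (see \cite{Pr1}),
together with three classical theorems.

\begin{thm}[Kemer \cite{Ke}; see {\cite[Theorem 3.17]{KR}}]\label{thm:capelli}
For an affine PI algebra over $F$ there is an integer $c$ such that every
ordinary polynomial alternating in $c$ variables is an identity.
\end{thm}

\begin{thm}[Shirshov \cite{Shi}]\label{thm:shirshov}
An affine PI algebra is spanned by the products $z_1^{n_1}\cdots z_h^{n_h}$,
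where $h$ is bounded and the $z_i$ lie in a fixed finite set of nonempty words
in the generators.
\end{thm}

\begin{thm}[Had\v ziev \cite{Ha}; see {\cite[Section 9]{Gr}}]\label{thm:hadziev}
Let $GL_k(F)$ act rationally on an affine commutative algebra $T$, and
compatibly and rationally on a finite $T$-module $M$. If $U$ is the upper
unitriangular subgroup, then $T^U$ is affine and $M^U$ is a finite
$T^U$-module.
\end{thm}

The assertion about $M$ follows from the one about algebras, applied to
$T\oplus M$ with $M^2=0$.

Suppose that a graded polynomial is alternating in $c|G|$ variables, and split
it according to which letter of each of these variables occurs. Every piece is
alternating in $c$ letters of the same $G$-degree, so it is an identity of $W$.
Hence $m_\lambda\neq0$ implies $\lambda\in\Lambda^{c|G|}$. We fix $k=2c|G|$.

Let $B$ be the free algebra with unit on the letters of $x_1,\dots,x_k$, and
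$B^+$ its ideal of polynomials without constant term. The group $GL_k(F)$ acts
on $V=Sp_F\{x_1,\dots,x_k\}$, and on $B$ by substitution. The algebra
$B^+/(B^+\cap Id^G(W))$ is affine and PI, and $m_\lambda$ is the multiplicity of
the highest weight $\lambda$ in it. By Theorem \ref{thm:shirshov}, $m_\lambda$
is bounded by a polynomial in $|\lambda|$.

\begin{defn}
Let $l$ be the largest index such that $\lambda_l$ is unbounded on the
partitions with $m_\lambda\neq0$; note that $1\leq l\leq k/2$. The \emph{tail}
of $\lambda\in\Lambda^k$ is $(\lambda_{l+1},\dots,\lambda_k)$, and its
\emph{spread} is $\lambda_1-\lambda_l$. We fix $s\geq2$ such that the tail has
fewer than $s$ boxes whenever $m_\lambda\neq0$. A quantity is \emph{negligible}
if it is $O(n^{-j}l^n)$ for every $j$.
\end{defn}

By Pieri's rule, a multilinear polynomial alternating in $s$ disjoint sets of
$l+1$ variables generates only modules $D_\lambda$ with at least $s$ boxes
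below row $l$. After linearization we conclude:
\begin{equation}\label{eq:vanish}
\text{a polynomial alternating in $s$ disjoint sets of $l+1$ variables is in }
Id^G(W).
\end{equation}

Lastly we need a standard estimate (compare \cite{Re}).

\begin{lem}\label{lem:dim}
Let $\lambda\vdash n$ run over the partitions in $\Lambda^k$ with a given tail,
of size $\tau$. Uniformly for spread greater than $n^{3/5}$, $d_\lambda$ is
negligible. Uniformly for spread at most $2n^{3/5}$,
\[
d_\lambda\sim C\,n^{\tau-(l^2-1)/2}\,l^n
\prod_{i<j\leq l}(\lambda_i-\lambda_j+j-i)
\exp\Bigl(-\frac{(\lambda_i-\lambda_j)^2}{2n}\Bigr),
\]
where $C>0$ depends only on $l$ and the tail.
\end{lem}

\begin{proof}
The formula
$d_\lambda=n!\prod_{i<j\leq k}(\lambda_i-\lambda_j+j-i)\big/
\prod_{i\leq k}(\lambda_i+k-i)!$ can be written as
\[
d_\lambda=R_\lambda\binom{n-\tau}{\lambda_1,\dots,\lambda_l}
\prod_{i<j\leq l}(\lambda_i-\lambda_j+j-i).
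\]
Here $R_\lambda$ is polynomially bounded, and is asymptotic to a positive
multiple of $n^{\tau-l(l-1)/2}$ when the spread is $o(n)$. In the first range
the multinomial coefficient is at most $2l^n\exp(-n^{1/5}/2)$, by Hoeffding's
inequality. In the second, by Stirling's formula, it is asymptotic to a positive
multiple of
$l^nn^{-(l-1)/2}\exp\bigl(-\sum_{i<j\leq l}(\lambda_i-\lambda_j)^2/2n\bigr)$.
\end{proof}

\section{Affine $G$-graded Algebras}\label{sec:affine}

In this section we attach to $W$ a finite module over a commutative algebra of
traces. The variables named $y$ or $w$ are distinct from $x_1,\dots,x_k$.

For a set $Z$ of $l$ such variables and $z\in B^+$, let $\delta_z^Z$ be the sum
of the derivations $y\mapsto zy$ over $y\in Z$. If $Z$ were a basis of an
$l$-dimensional algebra, $\delta_z^Z$ would multiply a function alternating in
$Z$ by the trace of left multiplication by $z$. The first lemma is the
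corresponding Cayley--Hamilton relation.

\begin{lem}\label{lem:CH}
Let $f(w)$ be linear in $w$ and alternating in disjoint sets $Z_1,\dots,Z_s$,
each consisting of $l$ variables other than $w$. Then for $z\in B^+$
\[
f(z^{(l+1)s})\equiv\sum_{m=s}^{(l+1)s-1}\Theta_m\,f(z^m)\pmod{Id^G(W)},
\]
where the $\Theta_m$ are polynomials in the operators $\delta^{Z_j}_{z^r}$ with
$1\leq r\leq l$.
\end{lem}

\begin{proof}
Let $\varphi(y_1,\dots,y_l,w)$ be alternating in $Z=\{y_1,\dots,y_l\}$ and
linear in $w$. Put $u=1-tz$ and work with power series in a central
indeterminate $t$. First substitute $w\mapsto u^{-1}w$. Next apply
$1-\sum_i(y_i\;w)$, which makes the series alternating in $Z\cup\{w\}$. Finally
substitute $y_i\mapsto uy_i$ for all $i$. The outcome is
\[
\varphi(uy_1,\dots,uy_l,u^{-1}w)
-\sum_{i=1}^l\varphi(uy_1,\dots,uy_{i-1},w,uy_{i+1},\dots,uy_l,y_i).
\]
The sum has degree less than $l$ in $t$, so the coefficient of $t^l$ is
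\[
\sum_{r=0}^l(-1)^r\sigma_r^Z\,\varphi(y_1,\dots,y_l,z^{l-r}w),
\]
where $\sigma_r^Z$ is the $r$-th elementary symmetric function of the $l$
commuting substitutions $y_i\mapsto zy_i$. On polynomials multilinear in $Z$,
the power sums of these substitutions are the $\delta^Z_{z^r}$. Hence
$\sigma^Z_r$ is a polynomial in $\delta^Z_z,\dots,\delta^Z_{z^r}$.

Now start from $f(w_1\cdots w_s)$ and perform the three steps for all the pairs
$(Z_j,w_j)$ at once, with separate indeterminates $t_j$. After the second step
every coefficient is an identity, by \eqref{eq:vanish}, and it remains one after
the third. Taking the coefficient of $(t_1\cdots t_s)^l$ and substituting $z$
for every $w_j$, we get
\[
\sum_{0\leq r_1,\dots,r_s\leq l}(-1)^{r_1+\dots+r_s}
\sigma^{Z_1}_{r_1}\cdots\sigma^{Z_s}_{r_s}
f(z^{(l+1)s-r_1-\dots-r_s})\equiv0 .\qedhere
\]
\end{proof}

Take disjoint sets $Y_{ij}$ ($1\leq i,j\leq s$) of $l$ new variables each, and
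call $Y_i=\bigcup_jY_{ij}$ the $i$-th \emph{block}. Let $E$ be the space of
polynomials in $x_1,\dots,x_k$ and the $ls^2$ new variables which are linear in
each new variable, taken modulo $Id^G(W)$. We grade $E$ by the total degree in
$x_1,\dots,x_k$. Besides $\delta_z^{ij}=\delta_z^{Y_{ij}}$, we use the following
operators on $E$:
\begin{itemize}
\item $\epsilon_i$ is the idempotent which alternates each of
$Y_{i1},\dots,Y_{is}$;
\item $A_i$ stands for the alternation of any $l+1$ variables of $Y_i$;
\item $L_i$ stands for any substitution $y\mapsto b_yy$ ($y\in Y_i$) with
$b_y\in B$.
\end{itemize}
Operators belonging to different blocks commute. For $0\leq i\leq s$ let $N_i$
be the span of all elements
\begin{equation}\label{eq:span}
(\epsilon_1L_1A_1)\cdots(\epsilon_iL_iA_i)\,
\epsilon_{i+1}\cdots\epsilon_s\,f,\qquad f\in E .
\end{equation}
Absorbing $L_iA_i$ into $f$ shows that $N_i\subset N_{i-1}$, and $N_s=0$ by
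\eqref{eq:vanish}. Our module is
\[
M=\bigoplus_{i=1}^sN_{i-1}/N_i .
\]

Each $N_i$ is stable under every $\delta_z^{pj}$, because this operator commutes
with $\epsilon_p$ and $\delta_z^{pj}L_p$ is a sum of operators of type $L_p$. It
is also stable under $GL_k(F)$ and under the set $\mathcal D$ of derivations
$x_j\mapsto u$ ($j\leq k$, $u\in B^+$). Indeed, these commute with permutations
of the new variables, and moving them past $L_p$ only produces operators of type
$L_p$ with other $b_y$.

Let $a_\nu$ be the multiplicity of the highest weight $\nu$ in $M$, or
equivalently in $N_0=\epsilon E$, where $\epsilon=\epsilon_1\cdots\epsilon_s$.
By Schur--Weyl duality the part of degree $n$ of $\epsilon E$ is
$V^{\otimes n}\otimes_{S_n}\epsilon C^G_{n+ls^2}(W)$. Pieri's rule therefore
gives
\begin{equation}\label{eq:pieri}
\epsilon D_\lambda\cong\bigoplus_\nu p_{\lambda\nu}D_\nu,\qquad
a_\nu=\sum_\lambda m_\lambda\,p_{\lambda\nu},
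\end{equation}
where $p_{\lambda\nu}$ counts the ways to reach $\nu$ from $\lambda$ by removing
$s^2$ vertical strips of $l$ boxes in succession. In particular, on the highest
weights of $M$ the tail has fewer than $s$ boxes and $\nu_l$ is unbounded.

For $z\in B^+$ let $\tr(z)$ be the operator on $M$ which acts on $N_{i-1}/N_i$
as $\delta^{i1}_{z_e}$. Let $T$ be the algebra with unit generated by these
operators. The group $GL_k(F)$ acts on $T$ by conjugation and $\mathcal D$ acts
by commutators. In both cases the action on $\tr(z)$ is the action on $z$.

\begin{prop}\label{prop:finite}
The algebra $T$ is commutative and affine, $\tr(zz')=\tr(z'z)$ for
$z,z'\in B^+$, and $M$ is a finite $T$-module.
\end{prop}

\begin{proof}
Let $j\neq1$ and let $\pi$ be an involution exchanging $Y_{i1}$ with $Y_{ij}$
and fixing the other variables. Since $\bigwedge^lF^l$ is a line, the element
$(1-\pi)\epsilon_i$ of the group algebra of the permutations of $Y_i$
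annihilates $(F^l)^{\otimes ls}$. By Schur--Weyl duality it lies in the ideal
generated by the alternations of $l+1$ symbols. So it is a combination of
products $A_i\rho$, with $\rho$ a permutation of $Y_i$. As
$(1-\pi)\epsilon_i=\epsilon_i(1-\pi)\epsilon_i$, it follows that
$(1-\pi)N_{i-1}\subset N_i$.

Thus $\pi$ acts trivially on $N_{i-1}/N_i$, and there
$\delta_z^{ij}=\pi\delta_z^{i1}\pi$ coincides with $\delta_z^{i1}$. But
$\delta^{i1}_z$ commutes with $\delta^{i2}_{z'}$, so on this quotient
\[
\delta^{i1}_{z'z-zz'}=[\delta^{i1}_z,\delta^{i1}_{z'}]=0 .
\]
Hence $T$ is commutative. Taking $z$ and $z'$ homogeneous of inverse degrees
gives the trace property.

For finiteness, apply Theorem \ref{thm:shirshov} to $B^+/(B^+\cap Id^G(W))$, and
let $\mathcal Z$ consist of the $|G|$-th powers of the finitely many words it
provides. These powers have $G$-degree $e$. Modulo $Id^G(W)$, every long enough
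word is a combination of words $b'z^{(l+1)s}b''$ of the same length, with
$z\in\mathcal Z$. Let $T_0$ be the subalgebra generated by the $\tr(z^r)$ with
$z\in\mathcal Z$ and $1\leq r\leq l$.

In the spanning elements \eqref{eq:span} of $N_{i-1}$ we may take $f$ to be a
monomial and the $b_y$ to be words. Such an element depends multilinearly on at
most $2ls^2+1$ words of $B$: the $b_y$, and the pieces into which the new
letters cut $f$. If its degree is large, one of these words is long, and we may
suppose that this word is $b'z^{(l+1)s}b''$. Putting $b'wb''$ in its place gives
a polynomial which is linear in $w$ and alternating in $Y_{i1},\dots,Y_{is}$. By
Lemma \ref{lem:CH}, the class of our element in $N_{i-1}/N_i$ is a
$T_0$-combination of classes of smaller degree. So $M$ is finite over $T_0$.
Then $T\subset\operatorname{End}_{T_0}(M)$ is also finite over the Noetherian
ring $T_0$, and hence affine.
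\end{proof}

Two elements of $T$ will matter. The trace $\theta=\tr(x_1)$ will exclude
periodic behavior of the codimensions, and the discriminant
$\Delta=\det\bigl(\tr(x_ix_{l+j})\bigr)_{1\leq i,j\leq l}$ will force their
growth rate to be $l$. Both are handled by one observation.

\begin{lem}\label{lem:nil}
Let $M'\subset M$ be a $\mathcal D$-stable submodule. If $\eta\in T$ is
nilpotent on $M'$, then so is $D\eta$ for every $D\in\mathcal D$.
\end{lem}

\begin{proof}
The annihilator of $M'$ is $D$-stable. If it contains $\eta^m$, it contains
$D^m(\eta^m)$, which lies in $m!\,(D\eta)^m+\eta T$.
\end{proof}

\begin{lem}\label{lem:theta}
The operator $\theta$ is injective on $M_{\geq n_0}$ for some $n_0$.
\end{lem}

\begin{proof}
Let $M'=\bigcup_m\ker\theta^m$, a finite $T$-module. If $\theta^mf=0$, then
applying $D\in\mathcal D$ to $\theta^{m+1}f=0$ gives $\theta^{m+1}Df=0$. So $M'$
is $\mathcal D$-stable. By Lemma \ref{lem:nil}, with the derivation
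$x_1\mapsto z$, every $\tr(z)$ is nilpotent on $M'$. Finitely many traces
generate $T$, so $M'$ is finite dimensional.
\end{proof}

\begin{lem}\label{lem:spread}
The module $M$ has infinitely many highest weights of bounded spread.
\end{lem}

\begin{proof}
Choose finitely many weight vectors generating $T^U$ (Theorem
\ref{thm:hadziev}). The module $M^U$ is finite over the algebra generated by
those that are not nilpotent on it. Their weights lie in $\Lambda^l$, because
tails are bounded on $M^U$. Since $\nu_l$ is unbounded, one of them, say $\eta$,
has a weight with exactly $l$ rows.

Let $B_l\subset B$ be the subalgebra with unit on the letters of
$x_1,\dots,x_l$, and $B_l^+=B_l\cap B^+$. Every weight of the irreducible
$GL_l(F)$-module generated by $\eta$ involves $x_l$, and none involves $x_j$ for
$j>l$. By the trace property, this module lies in the ideal generated by
$\tr(x_lB_l)$. Acting by $GL_l(F)$, we obtain
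\begin{equation}\label{eq:ideal}
\eta\in T\cdot\tr(xB_l)\qquad
\text{for every nonzero }x\in Sp_F\{x_1,\dots,x_l\}.
\end{equation}

We claim that $\Delta$ is not nilpotent. Suppose it is. By Lemma \ref{lem:nil},
with the derivations $x_{l+j}\mapsto b_j$, so is $\det(\tr(x_ib_j))$ for all
$b_1,\dots,b_l\in B_l^+$. By the Nullstellensatz there is a homomorphism
$\chi:T\to F$ with $\chi(\eta)\neq0$. It kills these determinants, so the $l$
linear forms $b\mapsto\chi(\tr(x_ib))$ on $B_l^+$ are dependent. That is, $\chi$
kills $\tr(xB_l^+)$ for some $x$ as in \eqref{eq:ideal}. In particular it kills
$\tr(x_e^r)=\tr(x\,x_e^{r-1})$ for $r\geq2$. The operators
$\delta^{i1}_{x_e^r}$ are the power sums of $l$ commuting substitutions, whose
$(l+1)$-st elementary symmetric function is zero. Newton's identities therefore
give $\chi(\tr(x))^{l+1}=0$. So $\chi$ kills all of $\tr(xB_l)$, which
contradicts \eqref{eq:ideal} and proves the claim.

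Let $M_{\leq n_1}$ generate $M$, and let $\Omega\subset T$ be the
$GL_k(F)$-module generated by $\Delta$. It lies in an image of
$\bigwedge^lV\otimes\bigwedge^lV$, so its weights have all coordinates at most
$2$. For every $j$ the $GL_k(F)$-module $\Omega^jM_{\leq n_1}$ is nonzero, by
the claim. A highest weight $\nu$ of it satisfies $|\nu|\geq2lj$ and
$\nu_1\leq2j+n_1$, whence $\nu_1-\nu_l\leq l\nu_1-|\nu|+s\leq ln_1+s$.
\end{proof}

\section{Codimensions of Affine $G$-graded Algebras}\label{sec:asym}

In this section we estimate $\sum_{\nu\vdash n}a_\nu d_\nu$ and compare it with
$c_n^G(W)$.

\begin{defn}
A \emph{cone} is a family of partitions $\kappa+\sum_iu_iv_i$, indexed by the
tuples $(u_i)$ of nonnegative integers. Here $\kappa\in\Lambda^k$, and the
\emph{generators} $v_i$ form a finite list of nonzero elements of $\Lambda^l$,
one of which is the partition $(1)$. A generator is \emph{rectangular} if its
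spread is zero.
\end{defn}

\begin{lem}\label{lem:cones}
The highest weights of $M_{\geq n_0}$, counted with multiplicity, form a
disjoint union of finitely many cones. At least one of these cones has a
rectangular generator.
\end{lem}

\begin{proof}
We use a Stanley decomposition. By Theorem \ref{thm:hadziev},
$K=(M_{\geq n_0})^U$ is a finite module over a polynomial ring mapping onto
$T^U$, whose indeterminates have nonzero partitions as weights. By Gr\"obner
bases, $K/\theta K$ has a basis of weight vectors indexed by the monomials of a
free module which lie outside a monomial submodule. Whether a monomial lies in
this submodule depends only on its exponents truncated at some fixed bound. So
the basis splits into finitely many sets, each consisting of one monomial times
all monomials in some of the indeterminates.

The element $\theta\in T^U$ has weight $(1)$ and is injective on $K$. Hence
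lifting this basis and multiplying by the powers of $\theta$ gives a basis of
$K$. Its weights form finitely many families $\kappa+\sum u_iv_i$, each having
$(1)$ as a generator. All $v_i$ lie in $\Lambda^l$, because tails are bounded.
A cone with no rectangular generator has only finitely many members of spread
below a given bound, so the last assertion follows from Lemma \ref{lem:spread}.
\end{proof}

\begin{lem}\label{lem:sum}
Let $\Sigma(n)$ be the sum of $d_\nu$ over the members $\nu$ of size $n$ of a
cone. If the cone has a rectangular generator, then
$\Sigma(n)\sim\alpha n^\beta l^n$ with $\alpha>0$ and
$\beta\in\frac12\mathbb Z$. Otherwise $\Sigma(n)$ is negligible.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_q$ be the non-rectangular generators, with coefficients
$u=(u_1,\dots,u_q)$, and let $p$ be the number of rectangular ones. All members
have the same tail, say of size $\tau$. For $i<j\leq l$ the difference
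$\nu_i-\nu_j$ is an affine function of $u$ alone, with nonnegative coefficients,
and $\nu_1-\nu_l\geq u_1+\dots+u_q$. The number of terms is polynomially
bounded, so by Lemma \ref{lem:dim} those of spread greater than $n^{3/5}$ have
negligible sum. We discard them. If $p=0$, nothing remains for large $n$.

Let $p\geq1$, and let $d$ be the greatest common divisor of the sizes of the
rectangular generators. A remaining $u$ has size $O(n^{3/5})$. It can be
completed to a member of size $n$ only if
\[
u_1|v_1|+\dots+u_q|v_q|\equiv n-|\kappa|\pmod d ,
\]
and then the number of completions is uniformly asymptotic to $C'n^{p-1}$, with
$C'>0$. Since $(1)$ is a generator, for \emph{every} $n$ this congruence defines
a coset of one fixed sublattice of index $d$ in $\mathbb Z^q$. By Lemma
\ref{lem:dim} the remaining sum is asymptotic to
\[
CC'\,n^{\tau-(l^2-1)/2+p-1}\,l^n\sum_u\Pi(u)\exp(-Q(u)/n),
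\]
where $u$ runs over the remaining points of this coset and
\[
\Pi(u)=\prod_{i<j\leq l}(\nu_i-\nu_j+j-i),\qquad
Q(u)=\frac12\sum_{i<j\leq l}(\nu_i-\nu_j)^2 .
\]
If $q=0$ then $l=1$, and the sum over $u$ equals $1$. Otherwise let $\Pi_0$ and
$Q_0$ be the leading forms of $\Pi$ and $Q$, and put $u=\sqrt n\,\xi$. We obtain
a Riemann sum, and the bound $Q(u)\geq\frac12(u_1+\dots+u_q)^2$ allows dominated
convergence:
\[
n^{-(q+\deg\Pi)/2}\sum_u\Pi(u)\exp(-Q(u)/n)\longrightarrow
\frac1d\int_{\mathbb R_{\geq0}^q}\Pi_0(\xi)\exp(-Q_0(\xi))\,d\xi .
\]
The integral is finite, and it is positive because $\Pi_0$ is nonzero with
nonnegative coefficients.
\end{proof}

It remains to remove the new variables.

\begin{proof}[Proof of Theorem B]
Put $\gamma_n=\sum_{\nu\vdash n}a_\nu d_\nu$. By Lemmas \ref{lem:cones} and
\ref{lem:sum}, $\gamma_n\sim\alpha n^\beta l^n$ for some $\alpha>0$ and
$\beta\in\frac12\mathbb Z$. By \eqref{eq:pieri},
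\[
\gamma_{n-ls^2}=\sum_{\lambda\vdash n}m_\lambda\dim\epsilon D_\lambda,
\qquad\text{while}\qquad
c_n^G(W)=\sum_{\lambda\vdash n}m_\lambda d_\lambda .
\]
The $m_\lambda$ are polynomially bounded and only finitely many tails occur. So
in both sums the partitions of spread greater than $n^{3/5}$ contribute a
negligible amount.

For any other $\lambda$, apply Lemma \ref{lem:dim} to the boundedly many terms
of $\dim\epsilon D_\lambda=\sum_\nu p_{\lambda\nu}d_\nu$. For large $n$, exactly
one way of removing the strips leaves the tail intact: each strip takes one box
from each of the first $l$ rows. This preserves the differences between those
rows, so $d_\nu/d_\lambda\to l^{-ls^2}$ uniformly. Every other way makes the
tail smaller and changes the differences by $O(1)$, so that
$d_\nu/d_\lambda=O(1/n)$. Thus, up to a negligible error,
$\gamma_{n-ls^2}$ equals $(l^{-ls^2}+o(1))\,c_n^G(W)$. Therefore
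\[
c_n^G(W)\sim l^{ls^2}\gamma_{n-ls^2}\sim\alpha n^\beta l^n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
The sequence $c_n^G(W)/(n^\beta l^n)$ has positive terms and a positive limit,
so it lies between two positive constants.
\end{proof}

\end{document}
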